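\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{{\mathbf P}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\II{\mathrm{II}}

\begin{document}
\title[Moduli of hyperk\"ahler fourfolds of degree 10, 46 and 54]{The rational connectedness of the moduli spaces of hyperk\"ahler fourfolds of degree 10, 46 and 54}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Borcherds products and $K3$ surfaces containing a rational normal curve, we show that the moduli spaces of polarized fourfolds of $K3^{[2]}$ type of degree $10$, and of degrees $46$ and $54$ with divisibility $2$, are rationally connected. So is the moduli space of O'Grady tenfolds of degree $30$ and divisibility $3$.
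\end{abstract}

\maketitle

\section{Introduction}

Complex hyperk\"ahler manifolds of $K3^{[m]}$ type, $m\geq 2$, with a primitive polarization $h$ of Beauville-Bogomolov degree $2d$ and divisibility $\gamma$ form a $20$-dimensional moduli space $\M^{\gamma}_{K3^{[m]},2d}$. For O'Grady's tenfolds the corresponding space $\M^{\gamma}_{\mathrm{OG10},2d}$ has dimension $21$. Most of these varieties are of general type. By work of Gritsenko, Hulek and Sankaran \cite{GHS2}, \cite{GHS3} and of Barros, Beri, Brakkee and Flapan \cite{BBBF}, this is so for $\M^1_{K3^{[2]},2d}$ when $2d\geq 24$, for $\M^2_{K3^{[2]},2d}$ when $2d=78$ or $2d\geq 94$, and for $\M^3_{\mathrm{OG10},2d}$ when $2d\geq 66$. At the other end, the projective constructions in \cite{OG}, \cite{BD}, \cite{DV} and \cite{IR} give unirational moduli spaces of fourfolds of degree $2$, $6$, $22$ and $38$. Their period lattices $h^{\perp}$ have discriminant $4$, $3$, $11$ and $19$, and the first two also underlie the higher dimensional series in \cite{PPZ} and \cite{BLM}.

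When no projective model is available, modular forms can still detect uniruledness. Gritsenko and Hulek \cite{GH} use reflective forms for this purpose. The method of Peterson \cite{P}, developed in \cite{BBFW} and \cite{Ba}, compares the dimension with the degree of the ramification divisor of the period domain, and it needs the discriminant to be small. The spaces treated here lie beyond this range.

\begin{theorem}\label{main}
The moduli spaces
$$\M^1_{K3^{[2]},10},\qquad \M^2_{K3^{[2]},46},\qquad \M^2_{K3^{[2]},54}\qquad \mbox{and}\qquad \M^3_{\mathrm{OG10},30}$$
are rationally connected.
\end{theorem}

Rational connectedness always refers to a smooth projective model. The last space is one of the three of divisibility $3$ left undecided in \cite{BBBF}. Our proof does not yield unirationality. On the other hand, it depends only on the period lattice, so it applies in all dimensions.

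\begin{theorem}\label{alldim}
A component of $\M^{\gamma}_{K3^{[m]},2d}$ is rationally connected whenever the discriminant group of $h^{\perp}$ has order $20$ or $23$, or is cyclic of order $27$.
\end{theorem}

This covers for instance $\M^2_{K3^{[3]},20}$ and $\M^1_{K3^{[6]},2}$.

\vskip 4pt

We outline the argument. Let $L$ be an even lattice of signature $(2,n)$ and let $X_L$ be the quotient of its period domain by the stable orthogonal group. A \emph{root} is a vector $r\in L$ with $r^2=-2$. We define the \emph{slope} $s(L)$ as the infimum of the ratios $k/a$, taken over nonzero modular forms of weight $k$ vanishing to order at least $a>0$ on the hyperplane $r^{\perp}$ for every root $r$. If $s(L)>n$, then $X_L$ is uniruled. For the \emph{admissible} lattices of Definition \ref{adm}, we show that the resulting rational curves cannot avoid the nodal divisor. This leads to an induction on the dimension.

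\begin{theorem}\label{crit}
Let $L$ be an admissible lattice whose roots form a single orbit under the stable orthogonal group, and let $L_r$ be the orthogonal complement of a root. If $s(L)>n$ and $X_{L_r}$ is rationally connected, then $X_L$ is rationally connected.
\end{theorem}

For fourfolds of degree $46$ and $54$, the nodal divisors are dominated by the moduli spaces $\F_{24}$ and $\F_{28}$ of $K3$ surfaces of genus $24$ and $28$. One further step leads to nodal $K3$ surfaces, and these have models of much smaller genus. Let $\Lambda_{g,e}$ be the lattice with basis $h,R$, where
$$h^2=2g-2,\qquad h\cdot R=e,\qquad R^2=-2,$$
and let $T_{g,e}$ be its orthogonal complement in the $K3$ lattice. Thus $X_{T_{g,e}}$ is the $18$-dimensional moduli space of $K3$ surfaces of genus $g$ containing a smooth rational curve of degree $e$. Hoff and Staglian\`o \cite{HS} parametrized many of these spaces using Mukai's models, with $e\leq 2$ once $g\geq 6$. We need curves of larger degree, and we also need to control the slope.

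\begin{theorem}\label{k3}
(i) The variety $X_{T_{g,e}}$ is unirational for $(g,e)=(8,8)$, $(10,6)$ and $(12,8)$.

(ii) One has $s(T_{10,6})\geq 25$ and $s(T_{10,9})\geq \frac{87}{4}$.
\end{theorem}

A slope bound on a Heegner divisor of large degree passes to the ambient variety with little loss (Proposition \ref{transfer}), and all the bounds we require follow from (ii). In discriminant $20$ we replace Theorem \ref{crit} by explicit Borcherds products whose zeros are dominated by moduli spaces of $K3$ surfaces. For fourfolds of degree $10$ one of these is $\F_{22}$, and we use the theorem of Farkas and Verra \cite{FV} that it is unirational.

\section{Rational curves on modular varieties via Borcherds' form}

Throughout, $L$ is an even lattice of signature $(2,n)$ with $17\leq n\leq 21$, whose discriminant group $A_L:=L^{\vee}/L$ is generated by three elements. By \cite{N}, it splits off two hyperbolic planes $U$ and the map $O^+(L)\rightarrow O(A_L)$ is surjective. We denote the kernel by $\Gamma_L$ and the period domain by $\D_L$, so that $X_L=\Gamma_L\backslash \D_L$. Modular forms are taken with respect to $\Gamma_L$ and may have a character of finite order. By Eichler's criterion, the $\Gamma_L$-orbit of a primitive vector $v\in L^{\vee}$ is determined by $v^2$ and by its class in $A_L$. If $v^2<0$, we write $\D_v\subseteq \D_L$ for the hyperplane $v^{\perp}$ and set $L_v:=v^{\perp}\cap L$. Elements of $\Gamma_{L_v}$ extend to elements of $\Gamma_L$ fixing $v$, hence $X_{L_v}$ dominates the image $H_v\subseteq X_L$ of $\D_v$.

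\subsection{Degrees of Heegner divisors.}
The \emph{degree} of a $\Gamma_L$-invariant divisor on $\D_L$ is its volume modulo $\Gamma_L$, normalized so that the divisor of a form of weight $k$ has degree $k$. By \cite[Theorem I]{Ku}, the degrees of Heegner divisors are coefficients of an Eisenstein series, and these are computed in \cite{BK}. For $\mu\in A_L$ and $m>0$ such that $\mu^2\equiv -2m \bmod 2$, the result is
\begin{equation}\label{volume}
\deg \sum_{v\in \mu+L,\ v^2=-2m}\D_v=\frac{2c_n\, m^{n/2}}{\sqrt{|A_L|}}\prod_p \delta_p,\qquad c_n:=\frac{(2\pi)^{1+n/2}}{2\,\Gamma(1+n/2)},
\end{equation}
where $\delta_p$ is the $p$-adic density of solutions of $v^2/2=-m$ on $\mu+L$. We record that $c_{17}>c_{18}>c_{19}>106$ and $c_{20}>83$.

The lattice $L\otimes \ZZ_p$ has a unimodular summand of rank at least $16$. Expanding $\delta_p$ in Gauss sums therefore gives $|\delta_p-1|\leq \sum_{j\geq 1}(p^j-p^{j-1})p^{-8j}$, so the product in (\ref{volume}) lies between $0.99$ and $1.01$. Vectors divisible by $t\geq 2$ in $L^{\vee}$ come from at most $t^3$ classes, each contributing with a factor $t^{-n}$. We obtain two estimates, with room to spare. The reduced union of the root hyperplanes has degree at least
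\begin{equation}\label{rootdeg}
0.95\, c_n\,|A_L|^{-1/2},
\end{equation}
and for $v\in L^{\vee}$ primitive with $v^2=-2m$ and $2v\notin L$, the degree $d(v)$ of the reduced orbit of $\D_v$ satisfies
\begin{equation}\label{orbitdeg}
d(v)\geq 1.9\, c_n\, m^{n/2}\,|A_L|^{-1/2}.
\end{equation}

Suppose $F$ has weight $k$ and vanishes to order exactly $b$ on $\D_v$. Dividing $F$ by $(v,Z)^b$ and restricting to $\D_v$ gives a nonzero form of weight $k+b$ for $L_v$, called the \emph{quasi-pullback} of $F$, see \cite{BKPS}, \cite{GHS1}. If $F$ vanishes to order at least $a$ on all root hyperplanes, so does its quasi-pullback. Restriction to a Heegner divisor is combined with volume computations also in \cite{BFZ}, in order to find extremal divisors.

\begin{proposition}\label{transfer}
(i) For each primitive $v\in L^{\vee}$ with $v^2<0$, one has
$$s(L)\geq \frac{d(v)}{d(v)+1}\, s(L_v).$$

(ii) If all roots of $L$ are $\Gamma_L$-equivalent to $r$, then $s(L)\geq s(L_r)-1$.
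\end{proposition}
\begin{proof}
With $k,a,b$ as above, we have $k+b\geq a\, s(L_v)$. Taking the degree of $\mathrm{div}(F)$ gives $k\geq b\, d(v)$, and (i) follows. In (ii), the order of $F$ on every root hyperplane equals $b\geq a$, hence $k+b\geq b\, s(L_r)$.
\end{proof}

\subsection{The canonical class.}
Assume that $A_L$ is not a $2$-group. Then no unipotent isometry acts on $A_L$ as $-1$, so $\Gamma_L$ has no irregular cusps in the sense of \cite{Ma2}. By \cite[Section 2]{GHS1}, completed in \cite{Ma1} and \cite{Ma2}, there is a projective toroidal compactification $\overline{X}_L$ with canonical finite quotient singularities and no branch divisor in the boundary. Its canonical class is
\begin{equation}\label{canonical}
K_{\overline{X}_L}=n\lambda-\beta-\gamma,\qquad \beta:=\tfrac{1}{2}B,\qquad \gamma:=\tfrac{1}{2}B'+\partial.
\end{equation}
Here $\lambda$ is the Hodge class, which is big and nef, $\partial$ is the reduced boundary, $B$ is the image of the root hyperplanes, and $B'$ is the union of the other divisors $H_v$ whose reflection satisfies $-\sigma_v\in \Gamma_L$.

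Recall that Borcherds' form $\Phi_{12}$ for the unimodular lattice $\II_{2,26}$ has weight $12$ and vanishes exactly on the root hyperplanes, to order one \cite{B1}. Let $L\subseteq \II_{2,26}$ be a primitive embedding with orthogonal complement $K(-1)$. Removing the zeros that contain $\D_L$ and restricting, one obtains a form $\Phi_K$ for $L$, whose weight $w$ is $12$ plus half the number of roots of $K$, see \cite{BKPS}. Its order on $\D_v$ is the number of roots of $\II_{2,26}$ whose projection to $L^{\vee}$ is a positive multiple of $v$.

\begin{definition}\label{adm}
A lattice $L$ with $18\leq n\leq 21$ is \emph{admissible} if the following hold. The group $A_L$ is not a $2$-group, is generated by two elements, and is cyclic if $n=21$. Furthermore, there is a primitive embedding $L\subseteq \II_{2,26}$ for which $K$ contains $A_4$ and has at most $26$ roots.
\end{definition}

\begin{proposition}\label{five}
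If $L$ is admissible, then $w\lambda-\beta-5\gamma$ is $\mathbb{Q}$-linearly equivalent to an effective divisor.
\end{proposition}
\begin{proof}
The form $\Phi_K$ has weight $w\leq 25$ and vanishes on the root hyperplanes. We show that it vanishes to order at least $5$ on the hyperplanes lying over $B'$ and on the boundary.

Suppose $-\sigma_v\in \Gamma_L$. This involution extends by the identity on $K$ to $\II_{2,26}$, with anti-invariant lattice $L_v$. Hence $A_{L_v}$ is $2$-elementary. It needs at most one generator more than $A_L$, so its order is at most $8$, and at most $4$ if $n=21$. If $b$ is the order of $\Phi_K$ on $\D_v$, then (\ref{rootdeg}), applied to the quasi-pullback, gives $w+b>35$. Thus $b\geq 5$.

Next fix a $0$-dimensional cusp of $L$ and regard it as a cusp of $\II_{2,26}$. The Fourier expansion of $\Phi_{12}$ is supported on positive multiples of Weyl vectors, which are isotropic vectors $\rho\in \II_{1,25}$ orthogonal to no root \cite{B1}. The expansion of $\Phi_K$ is supported on their projections to $K^{\perp}$. A boundary divisor corresponds to a nonzero vector $y\in \II_{1,25}$ orthogonal to $K$ and lying in the closed positive cone. The order of $\Phi_K$ along it is at least $\min_{\rho}(\rho,y)$.

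Assume $y^2\geq 2$. The projection of $\rho$ to the span of $A_4$ is a regular weight, so its norm is at least $10$ in absolute value. Since $\rho^2=0$, the projection of $\rho$ to $K^{\perp}$ has square at least $10$. It follows that $(\rho,y)\geq \sqrt{20}>4$.

Assume $y^2=0$. Then $c:=(\rho,y)>0$, for otherwise $\rho$ would be proportional to $y$ and orthogonal to $A_4$. Write the roots of $A_4$ as $\epsilon_i-\epsilon_j$, and choose integers $x_1,\ldots,x_5$ with $(\rho,\epsilon_i-\epsilon_j)=x_i-x_j$. All vectors in $\epsilon_i-\epsilon_j+\ZZ y$ are roots, so the $x_i$ are distinct modulo $c$. Hence $c\geq 5$.
\end{proof}

\begin{proposition}\label{curves}
Suppose $A_L$ is not a $2$-group and $s(L)>n$. Then $\overline{X}_L$ is covered by a family of rational curves $C$ with $K_{\overline{X}_L}\cdot C<0$. If $E\cdot C>0$ for some rationally connected prime divisor $E$, then $X_L$ is rationally connected.
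\end{proposition}
\begin{proof}
Let $X\rightarrow \overline{X}_L$ be a resolution. If $K_X$ were pseudoeffective, then for every rational $\varepsilon>0$ some multiple $a(K_X+\varepsilon\lambda)$ would have a section. This gives a form of weight $a(n+\varepsilon)$ with order at least $a$ on the root hyperplanes, so $s(L)\leq n$. Therefore $X$ is uniruled by \cite{BDPP}. Free rational curves on $X$ have negative degree with respect to $K_X$, hence also with respect to $K_{\overline{X}_L}$, the singularities being canonical. If they meet $E$, then $\overline{X}_L$ is rationally chain connected. Having log terminal singularities, it is then rationally connected \cite{HM}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{crit}.}
Take $C$ as in Proposition \ref{curves}. If $\beta\cdot C=0$, then (\ref{canonical}) and Proposition \ref{five} give
$$5n\,\lambda\cdot C<5\,\gamma\cdot C\leq w\,\lambda\cdot C,$$
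which is absurd. So $C$ meets the divisor $B$, which is dominated by $X_{L_r}$.
\hfill $\Box$

\subsection{The lattices.}
For a positive definite even lattice $Q$ we set
$$L(Q):=U^{2}\oplus E_8(-1)^{2}\oplus Q(-1),$$
and we abbreviate $L_{2d}:=L(\langle 2d\rangle)$, so that $\F_{d+1}=X_{L_{2d}}$. Consider
$$Q_{20}:=\begin{pmatrix}2&0\\0&10\end{pmatrix},\quad Q_{23}:=\begin{pmatrix}2&1\\1&12\end{pmatrix},\quad Q_{27}:=\begin{pmatrix}2&1\\1&14\end{pmatrix},\quad P:=\begin{pmatrix}2&-1&0\\-1&2&-1\\0&-1&4\end{pmatrix}.$$
The period lattices of the four spaces in Theorem \ref{main} are $L(Q_{20})$, $L(Q_{23})$, $L(Q_{27})$ and $L(P)$. Each component of a moduli space of $K3^{[m]}$ or OG10 type is open in the quotient of $\D_{h^{\perp}}$ by a group containing $\Gamma_{h^{\perp}}$, and so is dominated by $X_{h^{\perp}}$. We refer to \cite{GHS2}, \cite{GHS3} and \cite{BBBF} for these facts. We shall also need $Q'_{20}:=\left(\begin{smallmatrix}4&2\\2&6\end{smallmatrix}\right)$.

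A primitive embedding $Q\subseteq E_8$ induces $L(Q)\subseteq \II_{2,26}$, with $K=Q^{\perp}$. We use the following embeddings, where $\omega_1,\ldots,\omega_8$ are the fundamental weights in Bourbaki's numbering. The last column is read off the Dynkin diagram.
$$\begin{array}{c|c|c}
Q&\mbox{generators}&\mbox{roots of }K\\ \hline
\langle 36\rangle&\omega_3+\omega_7&A_4+2A_1\\
\langle 46\rangle&\omega_5+\omega_7&A_4+2A_1\\
\langle 54\rangle&\omega_2+\omega_6+\omega_8&A_4+A_1\\
Q_{23}&\omega_3+\omega_7,\ \omega_8&A_4+A_1\\
Q_{27}&\omega_2+\omega_6,\ \omega_8&A_4+A_1\\
P&\omega_3,\ \omega_7,\ \omega_8&A_4+A_1\\ \hline
Q_{20}&\omega_1+\omega_6,\ \omega_8&D_4+A_1\\
Q'_{20}&\omega_3,\ \omega_7&A_4+2A_1
\end{array}$$
In the first six rows $L(Q)$ is admissible. Its discriminant group has no element of order $2$ and square $-\frac{1}{2} \bmod 2$, so every root is primitive in the dual lattice. By Eichler's criterion, the roots form a single orbit.

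\section{Moduli of $K3$ surfaces containing a rational normal curve}

In this section $(g,e)$ is one of $(8,8)$, $(10,6)$, $(10,9)$, $(12,8)$, and $S$ is a very general $K3$ surface with $\mathrm{Pic}(S)=\Lambda_{g,e}$, marked so that $h$ is nef. Degrees are taken with respect to $h$. Recall that $(S,h)$ is \emph{Brill-Noether general} if $h^0(M)h^0(N)<h^0(h)$ whenever $h=M+N$ with $M,N\neq 0$.

\begin{proposition}\label{picard}
Nonzero effective divisors on $S$ have degree at least $e$, and those with $h^0\geq 2$ have degree at least $g$. The class $h$ is very ample, $(S,h)$ is Brill-Noether general, and $R$ is a smooth rational curve spanning a $\PP^e$.
\end{proposition}
\begin{proof}
For $D=xh+kR$ we have
\begin{equation}\label{hodge}
(2g-2)D^2=(h\cdot D)^2-(e^2+4g-4)k^2.
\end{equation}
If $k\neq 0$ and $D^2\geq -2$, then $|h\cdot D|\geq e$. If $D\neq 0$ and $D^2\geq 0$, then $|h\cdot D|\geq g$; here we use that degrees are divisible by $6$ in the case $(10,6)$ and even in the case $(12,8)$. This proves the first statement. It shows that $R$ is irreducible and, by Saint-Donat's criterion, that $h$ is very ample. In a decomposition $h=M+N$ at most one summand moves, which gives Brill-Noether generality.

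It remains to see that $h^1(h-R)=0$. In the case $(8,8)$, the class $h-R$ has $\chi=0$ and degree $6$, so it has no cohomology. In the other cases it is effective of degree at most $2e$. Equality holds only for $(10,6)$, where $R$ is the only curve of degree $e$ and $h\neq 3R$. Thus $h-R$ is the class of an integral curve.
\end{proof}

We use Mukai's description of Brill-Noether general $K3$ surfaces \cite{M3}, which is also recalled in \cite[Section 1]{HS}. For $g=8$ they are linear sections of $G(2,6)\subseteq \PP^{14}$. For $g=10$ they are linear sections of the adjoint fivefold $\Sigma\subseteq \PP(\mathfrak{g}_2)=\PP^{13}$. For $g=12$ there is a rank $3$ bundle $\E$ with Mukai vector $(3,h,4)$ and no higher cohomology, which embeds $S$ in $G(3,V)$, where $V^{\vee}=H^0(\E)\cong \mathbb{C}^7$. The image is the zero scheme of a $3$-dimensional space $A\subseteq \bigwedge^2V^{\vee}$ of skew forms and of one Pl\"ucker linear form.

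By \cite{KP}, the space of rational curves of given degree on $G(2,6)$ or on $\Sigma$ is irreducible and unirational. Over the open set of curves spanning a $\PP^e$, the spaces $\PP^g\supseteq \PP^e$ form a Grassmann bundle $\mathcal{I}_{g,e}$. Proposition \ref{picard} shows that the period map $\mathcal{I}_{g,e}\dashrightarrow X_{T_{g,e}}$ is dominant. This proves Theorem \ref{k3} (i) for $g=8$ and $g=10$.

\subsection{Rational octics in genus $12$.}
Here $(g,e)=(12,8)$. Stability means slope stability, and we use that the Mukai vector of a stable sheaf has square at least $-2$.

\begin{proposition}\label{kernel}
The restriction $V^{\vee}\rightarrow H^0(\E_{|R})$ is injective, and the kernel of $\bigwedge^2V^{\vee}\rightarrow H^0(\bigwedge^2\E_{|R})$ equals $A$.
\end{proposition}
\begin{proof}
We first check that $\E$ is stable. It is globally generated and $H^0(\E^{\vee})=0$, so its torsion free quotients of rank one have degree at least $12$. Suppose $\OO_S(M)\subseteq \E$ is saturated of degree $d\geq 8$. The quotient has nonzero effective determinant, so $d\leq 14$. This quotient is stable, because its slope is at most $7$. By (\ref{hodge}), its Mukai vector has square
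$$10-2d+3M^2\leq 10-2d+\tfrac{3}{22}(d^2-108)\leq -6,$$
a contradiction. Hence $\E$ is stable. Since $\E(-R)$ has negative degree, it has no sections, which is the first claim.

Next, the stable bundle $\bigwedge^2\E(-R)=\E^{\vee}(h-R)$ has degree $20$ and Mukai vector $(3,2h-3R,-4)$. Suppose it has a nonzero section. By stability this does not vanish on a curve, so its cokernel is torsion free. The Mukai vector $(2,2h-3R,-5)$ of the cokernel has square $-6$, hence the cokernel is not stable. It is then an extension of torsion free sheaves of rank one, with quotient of class $M$ and subsheaf of class $M'$, where $\frac{20}{3}<h\cdot M\leq 10$. From $c_2\geq M\cdot M'$ we get $(M'-M)^2\geq -2$. But $M'-M$ is congruent to $R$ modulo $2$ and has degree $0$ or $4$, contradicting (\ref{hodge}).

Consequently a skew form vanishing on $R$ vanishes on $S$. Its differential along $S$ is a map from $N_S=(\bigwedge^2\E)^{\oplus 3}\oplus \OO_S(h)$ to $\bigwedge^2\E$. By stability, each such map is the differential of an element of $A$. Finally, if a skew form vanishes to second order at a point of $G(3,V)$, then its kernel contains the corresponding subspace. The subspaces parametrized by $S$ span $V$, so a form vanishing to second order along $S$ is zero.
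\end{proof}

\noindent\emph{Proof of Theorem \ref{k3} (i) for $g=12$.}
Set $\G:=\E_{|R}$ and $\omega:=\omega_{\PP^1}$. The bundle $\G$ is globally generated of degree $8$, so $h^0(\bigwedge^2\G)=19$. By Proposition \ref{kernel}, the image of $\bigwedge^2V^{\vee}$ has dimension $18$. It is therefore the kernel of a nonzero functional
$$\varphi\in H^0\bigl(\textstyle\bigwedge^2\G\bigr)^{\vee}=H^1\bigl(\bigwedge^2\G^{\vee}\otimes\omega\bigr).$$
This group classifies the extensions
$$0\longrightarrow \G^{\vee}\otimes\omega\longrightarrow \mathcal{V}\longrightarrow \G\longrightarrow 0$$
in which $\mathcal{V}$ carries a nondegenerate $\omega$-valued quadratic form and the subbundle is Lagrangian. The coboundary $H^0(\G)\rightarrow H^0(\G)^{\vee}$ is the skew form $(s,t)\mapsto \varphi(s\wedge t)$. Its kernel is $H^0(\mathcal{V})$, and the subspace $V^{\vee}\subseteq H^0(\G)$ is isotropic.

We now choose these data in the opposite order. By Grothendieck's theorem there are countably many orthogonal bundles $\mathcal{V}$ of rank $6$ on $\PP^1$, and we fix one. Its Lagrangian subbundles are the sections of two $\PP^3$-bundles over $\PP^1$, so those of a given degree form rational varieties. We keep the ones for which $\G$ is globally generated of degree $8$ and $\varphi\neq 0$. On this set the skew form on $H^0(\G)$ has constant rank. The isotropic embeddings $V^{\vee}\hookrightarrow H^0(\G)$ meeting $H^0(\mathcal{V})$ in a given dimension therefore form a Zariski locally trivial bundle with unirational fibres.

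On this bundle we impose the open conditions that $V^{\vee}$ embeds $\PP^1$ in $G(3,V)$ as a curve spanning a $\PP^8$, and that the space of skew forms vanishing on the curve has the least possible dimension, namely $3$. Lastly we choose a hyperplane containing $\PP^8$, and require that together with the three forms it cuts out a smooth surface. We obtain countably many unirational families of pairs consisting of a surface and a curve. The very general pair $(S,R)$ occurs in one of them, so one of them dominates $X_{T_{12,8}}$.
\hfill $\Box$

\subsection{Pencils in genus $10$.}
Here $e=6$ or $e=9$. The fibre of $\mathcal{I}_{10,e}$ over $R$ is $G(3,W)$, where $W$ is the $(13-e)$-dimensional space of linear forms vanishing on $R$.

\begin{proposition}\label{finite}
The period map $G(3,W)\dashrightarrow X_{T_{10,e}}$ is generically finite onto its image.
\end{proposition}
\begin{proof}
We first show that $\mathfrak{g}_2\rightarrow H^0(T_{\Sigma|S})$ is surjective. By the Koszul complex it suffices that $H^i(T_{\Sigma}(-i))=0$ for $i=1,2,3$. Since $T_{\Sigma}=\Omega^4_{\Sigma}(3)$, this follows for $i=2$ from Nakano vanishing and for $i=3$ from $h^{4,3}(\Sigma)=0$. For $i=1$ we use the contact distribution $\mathcal{C}$, which fits in the sequences
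$$0\rightarrow \OO_{\Sigma}(-1)\rightarrow \Omega_{\Sigma}\rightarrow \mathcal{C}(-1)\rightarrow 0,\qquad 0\rightarrow \mathcal{C}(-1)\rightarrow T_{\Sigma}(-1)\rightarrow \OO_{\Sigma}\rightarrow 0.$$
The first gives $h^1(\mathcal{C}(-1))=1$. As $H^0(T_{\Sigma}(-1))=0$, the second gives $H^1(T_{\Sigma}(-1))=0$.

By local Torelli, a tangent vector to $G(3,W)$ at $S$ killed by the period map is thus the normal component along $S$ of some $\xi\in \mathfrak{g}_2$. This component vanishes on $R$, so $\xi_{|R}\in H^0(T_{S|R})=H^0(T_R)$. It remains to show that the stabilizer of $R$ in $G_2$ is finite.

Suppose a subgroup isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$ preserves $R$. If it acts nontrivially on $R$, then $R$ is an orbit closure. There are countably many conjugacy classes of such subgroups, each with a $4$-dimensional family of orbits. The surfaces arising in this way depend on at most $4+\dim G(3,W)\leq 16$ moduli, so $S$ is not among them.

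If the subgroup acts trivially on $R$, then the cone over $R$, which spans a space of dimension $e+1\geq 7$, lies in a weight space of $\mathbb{G}_m$ or in the centralizer of a nonzero nilpotent element. In $\mathfrak{g}_2$ these spaces have dimension at most $6$, except for the centralizer of a long root vector $e_{\alpha}$. In that case, the parabolic subgroup fixing $[e_{\alpha}]$ has four orbits on $\Sigma$. They are represented by the long root vectors of degree $2,1,-1,-2$ in the grading defined by $\alpha^{\vee}$, and only the first two commute with $e_{\alpha}$. The fixed locus is then contained in the projectivization of the $5$-dimensional positive part of the grading, and so cannot contain $R$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{k3} (ii).}
Write $T:=T_{10,e}$. We begin by checking admissibility. For $e=6$, the class $h+3R$ has square $36$ and is orthogonal to $R$, so $T$ is the complement of a root in $L_{36}$. For $e=9$, the class $h+3R$ has square $54$, and $T$ is the complement of a primitive vector $v\in L_{54}^{\vee}$ with $v^2=-\frac{13}{6}$. The complement of $T$ in $\II_{2,26}$ gains one pair of roots in the first case and none in the second. So $T$ is admissible, with $w=25$ and $w=23$ respectively.

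Let $\ell$ be a general line in a general fibre of $\mathcal{I}_{10,e}$. By Proposition \ref{finite}, the restriction of this Grassmann bundle to a suitable subvariety of the base is generically finite and dominant over $\overline{X}_T$. Since $\overline{X}_T$ has canonical singularities, the ramification formula gives
$$K_{\overline{X}_T}\cdot\ell\leq K_{G(3,W)}\cdot \ell=e-13.$$
The residue of the equations identifies the Hodge bundle on the set of smooth linear sections of $\Sigma$ with $\OO_{G(3,14)}(1)$. Sections with singularities worse than nodes have codimension at least two, so forms of weight $k$ for $L_{18}$ pull back to sections of $\OO_{G(3,14)}(k)$. For suitable $k$ these forms embed the Baily-Borel compactification of $\F_{10}$. Hence $0<\lambda\cdot \ell\leq 1$.

Now let $F$ have weight $k$ and order at least $a$ on the root hyperplanes of $T$, and put $s:=k/a$. Then $s\lambda-\beta$ is effective. By Proposition \ref{five}, so is
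$$4(s\lambda-\beta)+(w\lambda-\beta-5\gamma)=5K_{\overline{X}_T}+(4s+w-90)\lambda.$$
The curves $\ell$ cover $\overline{X}_T$, so intersecting with $\ell$ gives $4s+w-90\geq 5(13-e)$. This reads $s\geq 25$ for $e=6$ and $s\geq \frac{87}{4}$ for $e=9$.
\hfill $\Box$

\section{From $K3$ surfaces to hyperk\"ahler manifolds}

We first propagate the slope bounds. In $\Lambda_{10,9}$ the classes $h+2R$, $h+3R$ and $h+4R$ have squares $2d=46$, $54$ and $58$. In each case $T_{10,9}$ is the complement of a primitive vector $v\in L_{2d}^{\vee}$ with $v^2=-\frac{117}{2d}$. From (\ref{orbitdeg}) we get $d(v)\geq 280$, $58$ and $28$ respectively. Moreover, $T_{10,6}$ is the complement of a root in $L_{36}$. Proposition \ref{transfer} and Theorem \ref{k3} now give
\begin{equation}\label{k3slopes}
s(L_{36})\geq 24,\qquad s(L_{46})>21,\qquad s(L_{54})>21,\qquad s(L_{58})\geq 21.
\end{equation}

\begin{proposition}\label{odd}
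The varieties $\F_{19}$, $X_{L(Q_{23})}$ and $X_{L(Q_{27})}$ are rationally connected.
\end{proposition}
\begin{proof}
For $e$ even, the basis $h+\frac{e}{2}R$, $R$ diagonalizes $\Lambda_{g,e}$. It shows that the complements of a root in $L_{36}$, $L_{46}$ and $L_{54}$ are $T_{10,6}$, $T_{8,8}$ and $T_{12,8}$. By (\ref{k3slopes}) and Theorems \ref{crit} and \ref{k3}, the spaces $\F_{19}$, $\F_{24}$ and $\F_{28}$ are rationally connected.

The complement of a root in $Q_{23}$ is $\langle 46\rangle$, and in $Q_{27}$ it is $\langle 54\rangle$. By Proposition \ref{transfer} (ii), both $L(Q_{23})$ and $L(Q_{27})$ have slope greater than $20$. We apply Theorem \ref{crit} once more.
\end{proof}

Until the end of the proof of Proposition \ref{twenty}, let $Q$ be $Q_{20}$ or $Q'_{20}$ and put $L:=L(Q)$. The form on $A_L\cong \ZZ/5\oplus (\ZZ/2)^2$ is anisotropic, and elements with the same square are equivalent under $O(A_L)$. So the $O^+(L)$-orbit of a primitive vector $v\in L^{\vee}$ depends only on the even integer $N(v):=-20v^2$. For a binary lattice of determinant $20$ one has $Q^{\vee}\cong Q(\frac{1}{20})$. Taking complements inside $Q$, we conclude:
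\begin{equation}\label{represent}
\mbox{if $Q$ represents $N(v)$ primitively, then } L_v\cong L_{N(v)}.
\end{equation}

In particular, $Q_{20}$ represents $58$ primitively, and then $d(v)\geq 1400$ by (\ref{orbitdeg}). Similarly $Q'_{20}$ represents $36$ primitively, with $d(v)\geq 12$. From (\ref{k3slopes}) and Proposition \ref{transfer} we obtain
\begin{equation}\label{slopes20}
s(L(Q_{20}))>20,\qquad s(L(Q'_{20}))\geq \tfrac{12}{13}\cdot 24>22.
\end{equation}

\begin{proposition}\label{boundary}
All boundary divisors of $\overline{X}_L$ are rationally connected.
\end{proposition}
\begin{proof}
A divisor over a $0$-dimensional cusp is dominated by a torus. Since $A_L$ is anisotropic, a $1$-dimensional cusp corresponds to a splitting $L=U^2\oplus M(-1)$. The divisor over it is a quotient of the family of abelian varieties $E\otimes M$ over $\M_{1,1}$, by a group containing the Weyl group $W(M)$.

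Let $M_0\subseteq M$ be the root sublattice and let $\kappa$ be the rank of its orthogonal complement. The divisor is dominated by the family with fibres $(E\otimes M_0)/W(M)\times E^{\kappa}$. The first factor is a product of weighted projective spaces \cite{Lo}. The second factors sweep out a variety birational to $\M_{1,\kappa+1}$, which is rational for $\kappa\leq 9$, see \cite{Be}. By \cite{GrHS}, it suffices to prove that $M_0$ has rank at least $9$.

Let $K$ be as in the table. The discriminant forms of $M$ and $K$ are opposite, so $M=K^{\perp}$ in an even unimodular lattice of rank $24$. This lattice has roots, hence its root system has rank $24$. In a root system of type ADE, passing to the roots orthogonal to a subsystem $A_4$ or $D_4$ lowers the rank by at most $6$, and passing to those orthogonal to a root lowers it by at most $2$. For $Q'_{20}$ this gives $\mathrm{rk}\, M_0\geq 14$.

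For $Q_{20}$, the roots orthogonal to $D_4+A_1$ form a system of rank at least $16$. The lattice $K$ is generated by $D_4+A_1$ and one more vector, whose component $u$ orthogonal to $D_4+A_1$ has norm $\frac{20}{8}$. The vector $u$ defines an integral weight of that system, which we may take to be dominant. Fundamental weights have norm at least $\frac12$ and nonnegative inner products, so $u$ is orthogonal to all but at most $5$ simple roots. Hence $\mathrm{rk}\, M_0\geq 11$.
\end{proof}

\begin{proposition}\label{twenty}
The varieties $X_{L(Q_{20})}$ and $X_{L(Q'_{20})}$ are rationally connected.
\end{proposition}
\begin{proof}
By (\ref{slopes20}), Proposition \ref{curves} applies. The curves $C$ satisfy $\lambda\cdot C>0$. Given a meromorphic modular form of positive weight, they must therefore meet one of its zeros or the boundary. In view of Proposition \ref{boundary}, it suffices to find such a form all of whose zero divisors on $X_L$ are rationally connected. We use that $\F_g$ is unirational for $g\leq 11$, see \cite{M1} and \cite{M2}, and for $g=22$, see \cite{FV}.

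\vskip 3pt

\noindent\emph{The lattice $Q_{20}$.} Write $[j]:=\zeta^j+\zeta^{-j}$. The basic weak Jacobi forms of weight $0$ and index at most $4$ begin as follows \cite{G}:
\begin{align*}
\phi_{0,1}&=[1]+10+\bigl(10[2]-64[1]+108\bigr)q+\cdots,\\
\phi_{0,2}&=[1]+4+\bigl([3]-8[2]-[1]+16\bigr)q+\cdots,\\
\phi_{0,3}&=[1]+2+\bigl(-2[3]-2[2]+2[1]+4\bigr)q+\cdots,\\
\phi_{0,4}&=[1]+1+\bigl(-[4]-[3]+[1]+2\bigr)q+\cdots.
\end{align*}
The form $\phi_{0,1}\phi_{0,4}-\phi_{0,2}\phi_{0,3}$ has index $5$ and expansion
$$5[1]+2+\bigl(-[5]-10[4]+15[3]-30[2]+50[1]-48\bigr)q+\cdots.$$
Its theta decomposition is a weakly holomorphic form of weight $-\frac12$ for the Weil representation of $\langle -10\rangle$, with components
\begin{gather*}
h_0=2-48q+\cdots,\qquad h_{\pm 1}=5q^{-1/20}+50q^{19/20}+\cdots,\qquad h_{\pm 2}=-30q^{4/5}+\cdots,\\
h_{\pm 3}=15q^{11/20}+\cdots,\qquad h_{\pm 4}=-10q^{1/5}+\cdots,\qquad h_5=-q^{-1/4}+O(q^{3/4}).
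\end{gather*}
The theta series of $E_7^{\vee}$ divided by the discriminant $\Delta$ is a form of weight $-\frac{17}{2}$ for $\langle -2\rangle$, with components $g_0=q^{-1}+150+O(q)$ and $g_1=56q^{-1/4}+O(q^{3/4})$. So $(g_ih_j)$ is a form of weight $-9$ for $L$. We denote its coefficients by $c(m,\mu)$. By \cite[Theorem 13.3]{B2} it lifts to a meromorphic form $\Psi$ of weight $\frac12 c(0,0)=126$, whose order on $\D_v$, for $v\in L^{\vee}$ primitive, is $\sum_{t\geq 1}c(t^2v^2/2,tv)$.

We have $c(-1,0)=2$. Apart from this term, a polar term $q^{-m}$ can have a positive coefficient only for
$$m\in\Bigl\{\frac{1}{20},\ \frac14,\ \frac{3}{10},\ \frac{9}{20},\ \frac{21}{20}\Bigr\}.$$
The form $\Phi_K$ has weight $25$ and vanishes on the root hyperplanes. Thus $\Psi/\Phi_K^2$ has weight $76$, and its zeros are among the $H_v$ with $N(v)\in\{2,10,12,18,42\}$. The form $2x^2+10y^2$ represents these numbers primitively. By (\ref{represent}), the divisors are dominated by $\F_2$, $\F_6$, $\F_7$, $\F_{10}$ and $\F_{22}$.

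\vskip 3pt

\noindent\emph{The lattice $Q'_{20}$.} The table gives $K=A_4\oplus A_1^2$, and $\Phi_K$ has weight $24$. In the usual coordinates on $E_8$, the vectors $(0,0,2,0,\ldots,0)$ and $(1,-2,1,0,\ldots,0)$ define a second primitive embedding of $Q'_{20}$. Its complement $K'$ has root system $D_5$, so $\Phi_{K'}$ has weight $32$. The dual of $K'$ is the set $\ZZ^6\cup(\ZZ+\frac12)^6$, with the form $\frac15z_0^2+z_1^2+\cdots+z_5^2$. The numbers of nonzero dual vectors of norm less than $2$ are as follows:
$$\begin{array}{c|cccccccc}
\mbox{norm }\nu&1/5&1/2&4/5&1&6/5&13/10&17/10&9/5\\
20(2-\nu)&36&30&24&20&16&14&6&4\\ \hline
K'^{\vee}&2&0&2&10&20&64&64&22\\
K^{\vee}&0&4&10&4&20&40&80&40
\end{array}$$
The automorphism groups of $K$ and of $K'$ both surject onto $O(A_L)\cong(\ZZ/2)^2$. Hence the vectors in each column are evenly distributed among the discriminant classes with that square.

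Roots of $\II_{2,26}$ projecting to $x\in L^{\vee}$ correspond to dual vectors of norm $2+x^2$ in the class glued to $x$. The roots of $L$ contribute equally to both forms. So $\Phi_{K'}/\Phi_K$, which has weight $8$, can vanish on $H_v$ only if $t^2N(v)\in\{14,20,36\}$ for some integer $t$. This means $N(v)\in\{4,14,20,36\}$. The form $4x^2+4xy+6y^2$ represents these numbers primitively, so the divisors are dominated by $\F_3$, $\F_8$, $\F_{11}$ and $\F_{19}$. The last of these is rationally connected by Proposition \ref{odd}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
The three moduli spaces of fourfolds are covered by Propositions \ref{odd} and \ref{twenty}. The lattice $P=\langle\omega_3,\omega_7,\omega_8\rangle$ contains the root $2\omega_8-\omega_7$, whose complement is $\langle\omega_3,\omega_7\rangle=Q'_{20}$. By (\ref{slopes20}) and Proposition \ref{transfer} (ii), we have $s(L(P))>21$. Theorem \ref{crit} and Proposition \ref{twenty} show that $X_{L(P)}$ is rationally connected, and therefore so is $\M^3_{\mathrm{OG10},30}$.
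\hfill $\Box$

\vskip 4pt

\noindent\emph{Proof of Theorem \ref{alldim}.}
The lattice $h^{\perp}$ is the complement of a primitive positive definite binary sublattice $Q$ of the Mukai lattice $U^4\oplus E_8(-1)^2$. It has the same signature and discriminant form as $L(Q)$, so $h^{\perp}\cong L(Q)$ by \cite{N}. The even binary lattices of determinant $20$ are $Q_{20}$ and $Q'_{20}$. Those of determinant $23$ all lie in the genus of $Q_{23}$, and the only one of determinant $27$ with cyclic discriminant group is $Q_{27}$. The result follows from Propositions \ref{odd} and \ref{twenty}.
\hfill $\Box$

\begin{thebibliography}{BBFW}
\bibitem[Ba]{Ba} I. Barros, \emph{A simple criterion for the uniruledness of an orthogonal modular variety}, arXiv:2503.16201.
\bibitem[BBBF]{BBBF} I. Barros, P. Beri, E. Brakkee and L. Flapan, \emph{Kodaira dimension of moduli spaces of hyperk\"ahler varieties}, arXiv:2212.12586.
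\bibitem[BBFW]{BBFW} I. Barros, P. Beri, L. Flapan and B. Williams, \emph{Cones of Noether-Lefschetz divisors and moduli spaces of hyperk\"ahler manifolds}, arXiv:2407.07622.
\bibitem[BFZ]{BFZ} I. Barros, L. Flapan and R. Zuffetti, \emph{Extremal divisors on moduli spaces of $K3$ surfaces}, arXiv:2504.16730.
\bibitem[BLM]{BLM} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).
\bibitem[BD]{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris 301 (1985).
\bibitem[Be]{Be} P. Belorousski, \emph{Chow rings of moduli spaces of pointed elliptic curves}, Ph.D. thesis, University of Chicago, 1998.
\bibitem[B1]{B1} R. Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb{R})$ and infinite products}, Invent. Math. 120 (1995).
\bibitem[B2]{B2} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
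\bibitem[BKPS]{BKPS} R. Borcherds, L. Katzarkov, T. Pantev and N. Shepherd-Barron, \emph{Families of $K3$ surfaces}, J. Algebraic Geom. 7 (1998).
\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[BK]{BK} J. H. Bruinier and M. Kuss, \emph{Eisenstein series attached to lattices and modular forms on orthogonal groups}, Manuscripta Math. 106 (2001).
\bibitem[DV]{DV} O. Debarre and C. Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. 649 (2010).
\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The unirationality of the moduli space of $K3$ surfaces of genus $22$}, Math. Ann. 380 (2021).
\bibitem[GrHS]{GrHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
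\bibitem[G]{G} V. Gritsenko, \emph{Elliptic genus of Calabi-Yau manifolds and Jacobi and Siegel modular forms}, St. Petersburg Math. J. 11 (2000).
\bibitem[GH]{GH} V. Gritsenko and K. Hulek, \emph{Uniruledness of orthogonal modular varieties}, J. Algebraic Geom. 23 (2014).
\bibitem[GHS1]{GHS1} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{The Kodaira dimension of the moduli of $K3$ surfaces}, Invent. Math. 169 (2007).
\bibitem[GHS2]{GHS2} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of irreducible symplectic manifolds}, Compos. Math. 146 (2010).
\bibitem[GHS3]{GHS3} V. Gritsenko, K. Hulek and G. K. Sankaran, \emph{Moduli spaces of polarized symplectic O'Grady varieties and Borcherds products}, J. Differential Geom. 88 (2011).
\bibitem[HM]{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. 138 (2007).
\bibitem[HS]{HS} M. Hoff and G. Staglian\`o, \emph{Explicit constructions of $K3$ surfaces and unirational Noether-Lefschetz divisors}, arXiv:2110.15819.
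\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{$K3$ surfaces of genus $8$ and varieties of sums of powers of cubic fourfolds}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[KP]{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in: Symplectic geometry and mirror symmetry, World Scientific, 2001.
\bibitem[Ku]{Ku} S. Kudla, \emph{Integrals of Borcherds forms}, Compos. Math. 137 (2003).
\bibitem[Lo]{Lo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. 38 (1976).
\bibitem[Ma1]{Ma1} S. Ma, \emph{On the Kodaira dimension of orthogonal modular varieties}, Invent. Math. 212 (2018).
\bibitem[Ma2]{Ma2} S. Ma, \emph{Irregular cusps of orthogonal modular varieties}, arXiv:2101.02950.
\bibitem[M1]{M1} S. Mukai, \emph{Curves, $K3$ surfaces and Fano $3$-folds of genus $\leq 10$}, in: Algebraic geometry and commutative algebra I, Kinokuniya, 1988.
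\bibitem[M2]{M2} S. Mukai, \emph{Curves and $K3$ surfaces of genus eleven}, in: Moduli of vector bundles, Dekker, 1996.
\bibitem[M3]{M3} S. Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions 15 (2002).
\bibitem[N]{N} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[OG]{OG} K. O'Grady, \emph{Irreducible symplectic $4$-folds and Eisenbud-Popescu-Walter sextics}, Duke Math. J. 134 (2006).
\bibitem[PPZ]{PPZ} A. Perry, L. Pertusi and X. Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel-Mukai varieties}, Geom. Topol. 26 (2022).
\bibitem[P]{P} A. Peterson, \emph{Modular forms on the moduli space of polarised $K3$ surfaces}, arXiv:1511.06887.
\end{thebibliography}

\end{document}
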